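\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm,top=3.3cm,bottom=3.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ovr}{\overline\varrho}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vz}{\mathbf z}
\newcommand{\vj}{\mathbf j}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\F}{\mathfrak F}
\newcommand{\cQ}{\mathcal Q}
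\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dr}{\,\mathrm dr}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\DIV}{Div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Almost sure blow-up for the\\ stochastic compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that classical solutions to the stochastic compressible Euler system break down with probability one. On the torus, in any dimension, this holds for every non-zero gradient noise and every irrotational initial datum, and the lifespan has an exponential tail which is uniform over all such data of given mass. In two dimensions the vorticity may be arbitrary. The proof rests on a new deterministic criterion: a periodic flow which is irrotational or two-dimensional becomes singular as soon as its energy exceeds a threshold determined by its mass and potential vorticity. On the whole space we obtain almost sure blow-up for general nonlinear multiplicative noise which stirs the gas at rest, provided the initial disturbance is compactly supported and its mass deficit is small.
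\end{abstract}

\section{Introduction}

We study the lifespan of smooth solutions to the randomly forced \emph{compressible barotropic Euler system}. The density $\vr$ and the velocity $\vu$ of the gas obey
\begin{align}
\label{P1} \D\vr+\Div(\vr\vu)\dt&=0,\\
\label{P2} \D(\vr\vu)+\big[\Div(\vr\vu\otimes\vu)+a\nabla\vr^\gamma\big]\dt&=\sum_{k\ge1}\vc G_k(x,\vr,\vr\vu)\,\D\beta_k .
\end{align}
Here $\gamma>1$, $a>0$, and the $\beta_k$ are independent Brownian motions. The gas fills either the torus $\T^n=\R^n/\mathbb Z^n$ or the space $\R^n$. In the second case it is at rest at infinity, with density $\ovr>0$.

Breit and Mensah \cite{BM} constructed a unique strong solution on $\R^n$ up to a maximal stopping time $\ft$, and showed that it is the inviscid limit of the stochastic Navier--Stokes system before that time. A local theory which includes the torus is given in \cite{KTW}. It is remarked in \cite{BM} that global strong solutions are not expected. We ask whether $\ft<\infty$ holds \emph{with probability one}.

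This does not follow from examples of singularity formation. If a solution survives a first attempt by the noise to make it singular, it is left in a state whose higher norms are unknown, and there is no dissipation to bring it back. One needs a blow-up criterion which applies to arbitrary smooth states and involves low-order quantities only.

The classical criteria are of three kinds. For $n=1$ one follows characteristics, see \cite{Lax,CPZ}. On $\R^2$ and $\R^3$ there is the integral method of Sideris \cite{Si85}, see also \cite{Ra,JZ}. It needs a front which advances into a gas at rest, so it does not apply on the torus. Finally, there are precise constructions of shocks \cite{CM,LS,BSV} and implosions \cite{MRRS}. They require the data to be close to a special configuration in a strong norm. The same is true of the criterion in \cite{GJ}, and of the recent theorem of Klainerman, Wang, Yang and Yu \cite{KWYY}, by which every non-trivial, small, compactly supported irrotational disturbance on $\R^3$ forms a shock. On the stochastic side, shocks are well understood for the Burgers equation \cite{EKMS,IK}. For \eqref{P1}--\eqref{P2} there are global entropy solutions if $n=1$ \cite{BV} and infinitely many weak solutions in higher dimensions \cite{BFH}, but we know of no earlier almost sure blow-up theorem for $n\geq2$ in which the noise, rather than the choice of the datum, causes the singularity.

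\medskip
Our main result is Theorem \ref{thm:main}. It concerns the torus and \emph{gradient noise}, $\vc G_k=\vr\nabla\psi_k$. If one of the $\psi_k$ is non-constant, then every irrotational solution blows up almost surely, in every dimension. For $n=2$ \emph{every} solution does. The noise may be arbitrarily weak, and it may consist of one Fourier mode or act in a small ball only. For solenoidal noise the statement is false.

The criterion behind this result appears to be new in the deterministic case as well, see Theorem \ref{thm:det}. An irrotational or two-dimensional periodic flow with large energy $E_0$ cannot stay smooth for longer than $CE_0^{-1/2}$. Nothing is assumed about the shape of the data, and the threshold depends on conserved quantities only.

The idea is easily explained for a potential flow $\vu=\nabla\phi$ without noise. Let $K$ and $U$ be its kinetic and internal energy. By Bernoulli's law $\partial_t\phi+\frac12|\nabla\phi|^2\le0$. Hence $\phi$ is admissible in the dual formulation of optimal transport \cite{BB}, and the gas can be compared with any other way of moving its mass across the torus. This gives
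\[
\int_0^TK\dt\le\gamma\int_0^TU\dt+\frac CT .
\]
On the other hand, conservation of momentum and Serre's compensated integrability \cite{Se} show that $U=o(E_0)$ in time average if $T=LE_0^{-1/2}$, with $L$ fixed and $E_0\to\infty$. Since $K+U=E_0$, this is impossible for large $L$. In two dimensions we absorb the contribution of the vorticity by an interaction Morawetz functional, a tool which originates in \cite{CKSTT}; see \cite{AMZ} for a hydrodynamic version. To reach the criterion we combine calm periods of the noise with a strong kick. Arguments of this type are familiar from \cite{EKMS,IK}.

\medskip
Our last result, Theorem \ref{thm:whole}, is set in the framework of \cite{BM}: the whole space, general nonlinear multiplicative noise and arbitrary vorticity. It shows in particular that for $n\le3$ a gas initially at rest either stays at rest forever or blows up almost surely. Here the deterministic ingredient is the method of \cite{Si85}. What we add is that the energy supplied by the noise eventually enforces the sign condition which that method requires.

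\section{Preliminaries and main results}

We write $p=a\vr^\gamma$ for the pressure and $h=\frac{a\gamma}{\gamma-1}\vr^{\gamma-1}$ for the enthalpy, so that $\nabla p=\vr\nabla h$. Integrals without a domain are taken over the physical space.

\subsection{Analytic framework}

The following inequality is a special case of \cite[Theorem 2.3]{Se}.

\begin{Theorem}[Serre]\label{thm:serre}
Let $\mathbb A$ be a bounded, compactly supported field of symmetric positive semi-definite $(1+n)\times(1+n)$ matrices on $\R^{1+n}$, whose row-wise divergence is a finite measure with total variation $\|\DIV\mathbb A\|$. Then
\[
\int_{\R^{1+n}}(\det\mathbb A)^{1/n}\le C(n)\,\|\DIV\mathbb A\|^{1+1/n}.
\]
\end{Theorem}

For $n=2$ we set $\vc y^\perp=(-y_2,y_1)$ and use two kernels. The first is the Green function $\Gamma$ of $\T^2$, with $\Delta\Gamma=\delta_0-1$. The second is a fixed even function $m$ on $\T^2$ which is smooth away from the origin and equals $|x|$ near it. Then $m\in W^{2,1}(\T^2)$, $\nabla m$ is bounded, and for $x\in[-\frac12,\frac12)^2$ and $\vc e=x/|x|$ we have
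\begin{equation}\label{kernels}
\nabla\Gamma(x)=\frac{\vc e}{2\pi|x|}+O(1),\qquad \nabla^2m(x)=\frac{\vc e^\perp\otimes\vc e^\perp}{|x|}+O(1).
\end{equation}
For $n\ne2$ we put $\Gamma=m=0$.

We shall compare the gas with the following transport of mass.

\begin{Lemma}\label{lem:path}
There is $C_0=C_0(n)$ with the following property. Let $T>0$ and let $\nu_0,\nu_1$ be positive continuous probability densities on $\T^n$. Then there are a positive $\mu\in C([0,T]\times\T^n)$ and a gradient field $\vj$, both smooth in $(0,T)\times\T^n$, such that $\partial_t\mu+\Div\vj=0$, $\mu(0)=\nu_0$, $\mu(T)=\nu_1$ and
\[
\int_0^T\!\!\int\frac{|\vj|^2}{\mu}\dx\dt\le\frac{C_0}T,\qquad\int_0^T\|\nabla\Gamma*\mu\|_\infty\dt\le C_0T .
\]
\end{Lemma}

\begin{proof}
The heat kernel $g_\sigma$ of $\T^n$ satisfies
\[
\int\frac{|\nabla g_\sigma|^2}{g_\sigma}\dx\le C\sigma^{-1}e^{-\sigma},\qquad\|\nabla\Gamma*g_\sigma\|_\infty\le C\sigma^{-1/2}.
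\]
Indeed, by the Cauchy--Schwarz inequality the first integral is at most its value $n/(2\sigma)$ on $\R^n$. The decay for $\sigma\geq 1$ and the second bound follow from the Fourier series.

Let $\sigma(t)=|\tan(\pi t/T)|^{4/3}$. Set $\mu=g_\sigma*\nu_0$ for $t<T/2$ and $\mu=g_\sigma*\nu_1$ for $t>T/2$, and put $\vj=-\dot\sigma\nabla\mu$. Both $\mu-1$ and $\vj$ vanish to infinite order as $t\to T/2$. Again by the Cauchy--Schwarz inequality, $\int|\vj|^2/\mu\dx\le C\dot\sigma^2\sigma^{-1}e^{-\sigma}$. This function and $\sigma^{-1/2}$ have integrable singularities of order $2/3$ at $t=0$ and $t=T$, and are bounded elsewhere. The dependence on $T$ follows by scaling.
\end{proof}

\subsection{Stochastic framework}

Let $(\Omega,\F,(\F_t)_{t\geq0},\p)$ be a stochastic basis satisfying the usual conditions, and let $(\beta_k)_{k\geq1}$ be independent $(\F_t)$-Brownian motions. The initial datum $(\vr_0,\vu_0)$ is deterministic. Random data can be treated by conditioning on $\F_0$.

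\begin{Definition}[Classical pathwise solution]\label{def:sol}
A triplet $(\vr,\vu,\ft)$ is a classical pathwise solution to \eqref{P1}--\eqref{P2} if
\begin{enumerate}[(a)]
\item $\ft\in(0,\infty]$ is the increasing limit of stopping times $\ft_j<\ft$;
\item the processes $(\vr,\vu)(\cdot\wedge\ft_j)$ are adapted, $\vr>0$, and their paths are continuous in $C^2(\T^n)$, respectively in $(\ovr+W^{s,2}(\R^n))\times W^{s,2}(\R^n)$ for some $s>\frac n2+2$;
\item the integrated form of \eqref{P1}--\eqref{P2} holds up to each $\ft_j$.
\end{enumerate}
\end{Definition}

The maximal strong solution of \cite{BM}, with the time horizon sent to infinity, is of this kind. Our results hold for every classical pathwise solution, so they do not depend on any existence theorem.

\subsection{Blow-up on the torus}

We assume that
\begin{equation}\label{noise}
\vc G_k=\vr\nabla\psi_k(x),\qquad\sum_{k\ge1}\|\psi_k\|^2_{W^{s,2}(\T^n)}<\infty\quad\text{for some }s>\tfrac n2+3 .
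\end{equation}
We normalise $\int\psi_k\dx=0$ and $\int\vr_0\dx=1$. The latter only changes the value of $a$. Concerning the datum we suppose that
\begin{equation}\label{V}
\text{either }\curl\vu_0=0\quad\text{or}\quad n=2 .
\end{equation}
For $n=1$ the first alternative always holds. We set
\begin{equation}\label{Q}
Q=\Big\|\frac{\curl\vu_0}{\vr_0}\Big\|_\infty,\qquad\cQ=\Big(\frac{Q^{2\gamma}}a\Big)^{\frac1{\gamma-1}},\qquad\text{so that}\quad Q^2=a^{\frac1\gamma}\cQ^{1-\frac1\gamma}\le a+\cQ .
\end{equation}

\begin{Theorem}\label{thm:main}
Let $n\ge1$ and $\gamma>1$. Assume \eqref{noise} with $\psi_1\not\equiv0$. Let $(\vr,\vu,\ft)$ be a classical pathwise solution on $\T^n$ whose datum has unit mass and satisfies \eqref{V}.
\begin{enumerate}[(a)]
\item We have $\ft<\infty$ $\p$-a.s. More precisely,
\[
\p(\ft>t)\le2e^{-ct}\quad\text{for all }t\ge0,
\]
where $c>0$ depends only on $n,\gamma,a,Q$ and $(\psi_k)$.
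\item If $\psi_k=\ep\chi_k$ with $0<\ep\le1$ and $\chi_1$ is real analytic, then $\p(\ft>t)\le2e^{-c\ep^2t}$, where $c>0$ depends only on $n,\gamma,a,Q$ and $(\chi_k)$.
\end{enumerate}
\end{Theorem}

The deterministic counterpart reads as follows.

\begin{Theorem}\label{thm:det}
For $n\ge1$ and $\gamma>1$ there is $C_*=C_*(n,\gamma)$ with the following property. Let $(\vr,\vu)\in C([0,T];C^2(\T^n))$, $\vr>0$, solve \eqref{P1}--\eqref{P2} with $\vc G_k=0$. Suppose that the datum has unit mass and satisfies \eqref{V}, and let $\vc b_0=\int\vu_0\dx$. If
\[
E_0:=\int\Big[\frac12\vr_0|\vu_0-\vc b_0|^2+\frac a{\gamma-1}\vr_0^\gamma\Big]\dx\ge C_*(a+\cQ),
\]
then $T<C_*E_0^{-1/2}$.
\end{Theorem}

\begin{Remark}
The gradient structure in Theorem \ref{thm:main} cannot be dropped. For $n\geq2$ and the single mode $\vc G_1=\vr\sin(2\pi x_2)\vc e_1$, the pair $\vr=1$, $\vu=\beta_1(t)\sin(2\pi x_2)\vc e_1$ is a global solution. Steady shear flows show that the threshold in Theorem \ref{thm:det} has to depend on the vorticity. The order $E_0^{-1/2}$ is optimal: by scaling and the local theory for symmetric hyperbolic systems \cite{Ma}, smooth data $(1,\lambda\nabla\phi_0)$ have lifespan at least $c/\lambda$ for $\lambda\geq1$. We do not identify the type of the singularity, and periodic flows with vorticity in dimension $n\ge3$ are not covered.
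\end{Remark}

\subsection{Blow-up on the whole space}

On $\R^n$ we assume that the $\vc G_k$ are continuous, vanish for $|x|\ge R_0$, and satisfy
\begin{equation}\label{FG}
\vc G_k(x,0,0)=0,\qquad|\vc G_k(x,\vr,\vc q)-\vc G_k(x,\vr',\vc q')|\le\alpha_k\big(|\vr-\vr'|+|\vc q-\vc q'|\big)
\end{equation}
with $\sum_k\alpha_k<\infty$. This follows from the standing hypotheses of \cite[Section 2.2]{BM}.

\begin{Theorem}\label{thm:whole}
Let $n\le3$ and $\gamma>1$. Let the $\vc G_k$ be as above, with $\vc G_1(\cdot,\ovr,0)\not\equiv0$. There is $M_0>0$, depending only on $n,\gamma,a,\ovr$ and $(\vc G_k)$, with the following property. If $(\vr_0-\ovr,\vu_0)$ has compact support and
\[
M:=\int_{\R^n}(\vr_0-\ovr)\dx>-M_0,
\]
then every classical pathwise solution with this datum satisfies $\ft<\infty$ $\p$-a.s.
\end{Theorem}

Up to relabelling, the hypothesis on $\vc G_1$ says exactly that the state of rest is not a solution. In the situation of Theorem \ref{thm:whole}, the time interval on which \cite{BM} justifies the inviscid limit is therefore almost surely bounded.

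\section{Proof of Theorems \ref{thm:main} and \ref{thm:det}}

\subsection{Reformulation}\label{sec:ref}

The density is positive and of class $C^1$ in time. So \eqref{P2} is equivalent to
\[
\D\vu+[\vu\cdot\nabla\vu+\nabla h]\dt=\sum_k\nabla\psi_k\,\D\beta_k .
\]
The mean velocity $\vc b=\int\vu\dx$ is thus of class $C^1$. Let $X(t)=\int_0^t\vc b\dr$ for $t<\ft$, and $X(t)=0$ for $t\ge\ft$. We set
\[
\vz(t,x)=\vu(t,x+X(t))-\vc b(t),\qquad\Psi(t)=\sum_k\int_0^t\psi_k(\cdot+X(r))\,\D\beta_k(r),
\]
and from now on write $\vr(t,x)$ for $\vr(t,x+X(t))$. The process $\Psi$ is a continuous martingale in $W^{s,2}\subset C^3$. It\^o's product rule, applied to the Fourier coefficients, shows that a.s. on $[0,\ft)$
\begin{equation}\label{S}
\begin{gathered}
\partial_t\vr+\Div(\vr\vz)=0,\qquad\partial_t(\vz-\nabla\Psi)+\vz\cdot\nabla\vz+\nabla h=\vc g,\\
\int\vr\dx=1,\qquad\int\vz\dx=0,\qquad\int\Psi\dx=0,
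\end{gathered}
\end{equation}
where $\vc g(t)=\int\vz\cdot\nabla\vz\dx=-\dot{\vc b}(t)$.

The function $\Psi$ drops out when we take the curl. Hence irrotational data stay irrotational, and for $n=2$ the vorticity $\omega=\curl\vz$ satisfies $(\partial_t+\vz\cdot\nabla)(\omega/\vr)=0$. In both cases of \eqref{V} we obtain
\begin{equation}\label{vort}
|\omega|\le Q\vr,\qquad\vz\cdot\nabla\vz=\tfrac12\nabla|\vz|^2+\omega\vz^\perp .
\end{equation}
Here and below, all terms containing $\omega$ are to be read as zero if $n\ne2$.

Up to the end of Section \ref{sec:path} we argue deterministically. By a \emph{solution to \eqref{S} on $[0,T]$} we mean a triplet $(\vr,\vz,\Psi)\in C([0,T];C^2\times C^2\times C^3)$ with $\vr>0$ which satisfies \eqref{S} and \eqref{vort}, and which is irrotational if $n\neq2$. We decompose
\[
\vz=\nabla\phi+\vc w,\qquad\phi=\Delta^{-1}\Div\vz,\qquad\vc w=(\nabla\Gamma)^\perp*\omega .
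\]
The functions $\vv=\vz-\nabla\Psi$ and $\theta=\phi-\Psi$ are of class $C^1$ in time. Applying $\Delta^{-1}\Div$ to the second equation in \eqref{S} gives Bernoulli's law,
\begin{equation}\label{bern}
\partial_t\theta+\tfrac12|\vz|^2+h+F=\mathrm{const}(t),\qquad F(x)=\int\nabla\Gamma(x-y)\cdot(\omega\vz^\perp)(y)\dy .
\end{equation}
Finally, we introduce
\begin{gather*}
K=\frac12\int\vr|\vz|^2\dx,\qquad U=\frac1{\gamma-1}\int p\dx,\qquad E=K+U,\\
D^+=\int\vr\phi\dx-\min\phi,\qquad D^-=\max\phi-\int\vr\phi\dx,\qquad N^\pm=E+(D^\pm)^2 .
\end{gather*}
The non-negative quantities $D^\pm$ will detect the noise even if it only acts where there is hardly any gas. Note that $\int\vr h\dx=\gamma U$ and, by \eqref{vort},
\begin{equation}\label{g}
|\vc g|\le Q\sqrt{2K}.
\end{equation}

\subsection{A priori estimates}

After rescaling, large energy corresponds to a small value of
\[
\eta=\Big(a+\cQ+\sup_{[0,T]}\|\Psi\|_{C^3}^2\Big)^{1/2}.
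\]
We first show that in this regime the energy is almost entirely kinetic.

\begin{Lemma}\label{lem:apriori}
There are $\eta_0,C>0$, depending only on $n,\gamma,T$, such that every solution to \eqref{S} on $[0,T]$ with $E(0)\le1$ and $\eta\le\eta_0$ satisfies
\[
\sup_{[0,T]}|E-E(0)|\le C\eta,\qquad\int_0^TU\dt\le Ca^{\frac1{n(\gamma-1)+1}} .
\]
\end{Lemma}

\begin{proof}
We have $\partial_t\vv+\vz\cdot\nabla\vv+\nabla h=\vc f$ with $\vc f=\vc g-\nabla^2\Psi\,\vz$. By \eqref{Q} and \eqref{g}, $\int\vr|\vc f|^2\dx\le C\eta^2K$. The energy $E_{\vv}=\frac12\int\vr|\vv|^2\dx+U$ satisfies
\[
\Big|\frac{\D}{\D t}E_{\vv}\Big|=\Big|\int\big(\vr\vv\cdot\vc f-p\Delta\Psi\big)\dx\Big|\le C\eta(1+E_{\vv}).
\]
Since $|\vv-\vz|\le C\eta$, the first claim follows from Gronwall's lemma.

The momentum flux $\vr\vv\otimes\vz+p\mathbb I$ is not symmetric, so we change coordinates before applying Theorem \ref{thm:serre}. Let $Y(t,\cdot):\R^n\to\R^n$ be the inverse of the flow of $\nabla\Psi$, that is,
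\[
\partial_tY+\nabla\Psi\cdot\nabla Y=0,\qquad Y(0,x)=x .
\]
The map $Y-x$ is periodic with $C^2$-norm at most $C\eta$. We take $\eta_0$ so small that $\LL=(\partial_jY_i)_{ij}$ satisfies $\frac12\le\det\LL\le2$. Observe that
\begin{equation}\label{Y}
(\partial_t+\vz\cdot\nabla)Y=\LL\vv,\qquad(\partial_t+\vz\cdot\nabla)\LL=\vv\cdot\nabla\LL-\LL\nabla^2\Psi .
\end{equation}
Define a periodic, symmetric, positive semi-definite matrix field $\mathbb A(t,y)$ by
\[
\mathbb A(t,Y)\det\LL=\begin{pmatrix}\vr&\vr(\LL\vv)^{\top}\\ \vr\LL\vv&\vr\,\LL\vv\otimes\LL\vv+p\,\LL\LL^{\top}\end{pmatrix}.
\]
For smooth periodic test functions $\zeta$ and $\boldsymbol\zeta$ we obtain from \eqref{Y}
\begin{align*}
\frac{\D}{\D t}\int\vr\,\zeta(Y)\dx&=\int\vr\LL\vv\cdot(\nabla\zeta)(Y)\dx,\\
\frac{\D}{\D t}\int\vr\LL\vv\cdot\boldsymbol\zeta(Y)\dx&=\int\big(\vr\,\LL\vv\otimes\LL\vv+p\,\LL\LL^\top\big):(\nabla\boldsymbol\zeta)(Y)\dx+\int\vc S\cdot\boldsymbol\zeta(Y)\dx,
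\end{align*}
where
\[
\vc S=\vr\big(\vv\cdot\nabla\LL-\LL\nabla^2\Psi\big)\vv+\vr\LL\vc f+p\Delta Y .
\]
This means $(\DIV_{t,y}\mathbb A)(t,Y)\det\LL=(0,\vc S)$. By the energy bound, $\mathbb A(t)$ and $\DIV\mathbb A(t)$ are bounded by $C$ in $L^1(\T^n)$ for all $t\in[0,T]$.

Now multiply $\mathbb A$ by the indicator function of $(0,T)$ and by a smooth cut-off $\zeta_0(y)\ge0$ which equals one on the unit cube. The divergence of the product, including the jumps at $t=0$ and $t=T$, has total variation at most $C$. Moreover, $\det\mathbb A(t,Y)=\vr p^n(\det\LL)^{1-n}$. So Theorem \ref{thm:serre} yields
\[
\int_0^T\!\!\int\vr^{1/n}p\dx\dt\le C .
\]
For every $\lambda>0$ we have $p\le a\lambda^{\gamma-1}\vr+\lambda^{-1/n}\vr^{1/n}p$. The second claim follows on choosing $\lambda$ such that $a\lambda^{\gamma-1}=\lambda^{-1/n}$.
\end{proof}

\subsection{Action inequality}

Let $\mu(t,\cdot)$ be positive probability densities with $\partial_t\mu+\Div\vj=0$, where $\vj$ is a gradient field and $\mu,\vj$ are smooth. For a vector field $\vc y$ we write $[\vc y]=\vc y(x)-\vc y(y)$. We abbreviate $\D\pi=\vr(t,x)\vr(t,y)\dx\dy$. Under a double integral all kernels, as well as $\vc e$, are evaluated at $x-y\in[-\frac12,\frac12)^n$. With a constant $\kappa>0$ we define
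\begin{gather*}
I_t(\vc y)=\iint[\vc y]\cdot\nabla m\,\D\pi,\qquad J(t)=\int(\vr-\mu)\phi\dx+\kappa I_t(\vz),\\
\ell_t(f)=\int(\vr-\mu)f\dx+\kappa I_t(\nabla f).
\end{gather*}
A dot on $I_t$ or $\ell_t$ denotes the time derivative with the argument held fixed. The continuity equations give
\begin{equation}\label{dots}
\begin{aligned}
\dot I_t(\vc y)&=\iint\big([\vz\cdot\nabla\vc y]\cdot\nabla m+[\vc y]\cdot\nabla^2m\,[\vz]\big)\D\pi,\\
\dot\ell_t(f)&=\int(\vr\vz-\vj)\cdot\nabla f\dx+\kappa\dot I_t(\nabla f).
\end{aligned}
\end{equation}
The function $J-\ell_t(\Psi)=\int(\vr-\mu)\theta\dx+\kappa I_t(\vv)$ is of class $C^1$. We set
\begin{equation}\label{B}
B=\frac{\D}{\D t}\big(J-\ell_t(\Psi)\big)+\dot\ell_t(\Psi).
\end{equation}
In the stochastic setting $B$ will be the drift of $J$.

\begin{Lemma}\label{lem:action}
There are $\kappa,C>0$, depending only on $n$ and $\gamma$, such that
\begin{equation}\label{ell}
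\kappa|I_t(\vz)|\le\tfrac18\sqrt K,\qquad|\ell_t(f)|\le C\|f\|_{C^1},\qquad|\dot\ell_t(f)|\le C\big(\sqrt K+\|\vj\|_{L^1}\big)\|f\|_{C^2},
\end{equation}
and
\begin{equation}\label{action}
B\ge\frac K2-(\gamma+1)U-C(a+\cQ)-\int\frac{|\vj|^2}{2\mu}\dx-Q\sqrt{2K}\,\|\nabla\Gamma*\mu\|_\infty .
\end{equation}
\end{Lemma}

\begin{proof}
We have $\iint|[\vz]|^2\D\pi\le4K$ and $|[\nabla f]|\,|\nabla^2m|\le C\|f\|_{C^2}$. Together with \eqref{dots} this gives \eqref{ell} for small $\kappa$. Since $\theta+\Psi=\phi$ and $\vv+\nabla\Psi=\vz$, we can write $B=B_1+\kappa B_2$ with
\[
B_1=\int(\vr-\mu)\partial_t\theta\dx+\int(\vr\vz-\vj)\cdot\nabla\phi\dx,\qquad B_2=I_t(\partial_t\vv)+\dot I_t(\vz).
\]

In $B_1$ we insert \eqref{bern} and $\nabla\phi=\vz-\vc w$. The constant in \eqref{bern} drops out because $\vr$ and $\mu$ have the same mass. Also $\int\vj\cdot\vc w\dx=0$, because $\vj$ is a gradient. Using $h\ge0$ we find
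\begin{align}
B_1&=K-\gamma U-\int\vr(F+\vz\cdot\vc w)\dx+\int\Big(\frac\mu2|\vz|^2-\vj\cdot\vz+\mu h+\mu F\Big)\dx\nonumber\\
&\ge K-\gamma U-\int\vr(F+\vz\cdot\vc w)\dx-\int\frac{|\vj|^2}{2\mu}\dx-Q\sqrt{2K}\,\|\nabla\Gamma*\mu\|_\infty .\label{B1}
\end{align}
If $n\ne2$, then $F$, $\vc w$ and $B_2$ vanish and the proof is finished.

Let $n=2$ and put
\[
S_1=\iint\frac{|[\vz]\cdot\vc e^\perp|^2}{|x-y|}\,\D\pi,\qquad S_2=\iint\frac{p(x)\vr(y)}{|x-y|}\dx\dy .
\]
By \eqref{S} we have $[\partial_t\vv]+[\vz\cdot\nabla\vz]=-[\nabla h]$. As $\nabla m$ is odd, an integration by parts and \eqref{kernels} give
\begin{equation}\label{B2}
B_2=\iint[\vz]\cdot\nabla^2m\,[\vz]\,\D\pi+2\iint p(x)\vr(y)\Delta m\dx\dy\ge S_1+2S_2-C(K+U).
\end{equation}
The point is that $F$ and $\vz\cdot\vc w$ combine into an expression which involves only the relative velocity:
\[
\int\vr(F+\vz\cdot\vc w)\dx=-\iint\vr(x)\,\omega(y)\,\nabla\Gamma\cdot[\vz]^\perp\dx\dy .
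\]
By \eqref{kernels}, \eqref{vort} and Young's inequality, its modulus is at most
\[
CQ\iint\Big(\frac{|[\vz]\cdot\vc e^\perp|}{|x-y|}+|[\vz]|\Big)\D\pi\le\kappa S_1+\kappa K+\frac{CQ^2}\kappa\Big(1+\iint\frac{\D\pi}{|x-y|}\Big).
\]
By \eqref{Q} we have $Q^2\vr=\cQ^{1-1/\gamma}p^{1/\gamma}$, hence $C\kappa^{-1}Q^2\vr\le\kappa p+C(\kappa)\cQ$. We apply this to the factor $\vr(x)$ in $\D\pi$. Since $|x|^{-1}$ is integrable on $\T^2$, we arrive at
\begin{equation}\label{B3}
\Big|\int\vr(F+\vz\cdot\vc w)\dx\Big|\le\kappa(S_1+S_2+K)+C(\kappa)(a+\cQ).
\end{equation}
For small $\kappa$, the estimates \eqref{B1}--\eqref{B3} imply \eqref{action}.
\end{proof}

\subsection{Pathwise blow-up}\label{sec:path}

\begin{Proposition}\label{prop}
There is $C_*=C_*(n,\gamma)$ with the following property. Consider a solution to \eqref{S} on $[0,T]$, and let $N$ be either $N^+(0)$ or $N^-(T)$. If
\[
N\ge C_*\Big(a+\cQ+\sup_{[0,T]}\|\Psi\|_{C^3}^2\Big),
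\]
then $T<C_*N^{-1/2}$.
\end{Proposition}

\begin{proof}
The time reversal $(\vr,\vz,\Psi)(t)\mapsto(\vr,-\vz,-\Psi)(T-t)$ preserves \eqref{S} and exchanges $D^+$ and $D^-$. So we may assume $N=N^+(0)$. The triplet
\[
\big(\vr,\;N^{-1/2}\vz,\;N^{-1/2}\Psi\big)(N^{-1/2}t,x)
\]
solves \eqref{S} with $a$, $Q$, $\cQ$ replaced by $a/N$, $Q/\sqrt N$, $\cQ/N$, and it has $N^+(0)=1$. Set $T_0=\max\{2,2C_0\}$, with $C_0$ from Lemma \ref{lem:path}. It suffices to show that there is no solution on $[0,T_0]$ with $N^+(0)=1$ if $\eta$ is small in terms of $n$ and $\gamma$.

Suppose that there is one. Below, $o(1)$ denotes quantities which tend to zero as $\eta\to0$, at a rate depending only on $n$ and $\gamma$. Let $\nu$ be any positive continuous probability density. Let $(\mu,\vj)$ be the path from $\nu$ to $\vr(T_0)$ given by Lemma \ref{lem:path}. By the Cauchy--Schwarz inequality, $\int_0^{T_0}\|\vj\|_{L^1}\dt\le\sqrt{C_0}$. Hence \eqref{B}, \eqref{ell} and Lemma \ref{lem:apriori} give
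\[
\int_0^{T_0}B\dt=J(T_0)-J(0)+o(1)\le\frac14-\int\big(\vr(0)-\nu\big)\phi(0)\dx+o(1).
\]
Here we used $\mu(T_0)=\vr(T_0)$ and $K\le1+o(1)$. On the other hand, \eqref{action} and Lemmas \ref{lem:path} and \ref{lem:apriori} give
\[
\int_0^{T_0}B\dt\ge\frac{T_0}2E(0)-\frac{C_0}{2T_0}-o(1)\ge E(0)-\frac14-o(1).
\]
We combine both bounds and let $\nu$ concentrate at a minimum point of $\phi(0)$. Since $0\le D^+(0)\le1$, we get
\[
1=E(0)+D^+(0)^2\le E(0)+D^+(0)\le\frac12+o(1).
\]
This is false for small $\eta$.
\end{proof}

Theorem \ref{thm:det} follows by taking $\Psi=0$, since $N^+(0)\ge E(0)=E_0$.

\subsection{Conclusion}

We return to the stochastic solution of Section \ref{sec:ref}. Constants may now depend on $n,\gamma,a,Q$ and $(\psi_k)$. For a finite stopping time $\fs$ consider the event
\[
\mathcal C_{\fs}=\Big\{\sup_{r,r'\in[\fs,\fs+1]}\|\Psi(r)-\Psi(r')\|_{C^3}^2\le\Lambda\Big\}.
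\]
Translations are isometries of $W^{s,2}$. So Doob's inequality gives $\p(\mathcal C_\fs\,|\,\F_\fs)\ge\frac12$ as soon as $\Lambda\geq C(n,s)\sum_k\|\psi_k\|^2_{W^{s,2}}$. We fix such a $\Lambda$ and set $N_*=C_*(a+\cQ+\Lambda)+C_*^2$. Proposition \ref{prop}, applied on $[\fs,\fs+1]$ with $\Psi-\Psi(\fs)$ in place of $\Psi$, shows that
\begin{equation}\label{calm}
N^+(\fs)<N_*\quad\text{and}\quad N^-(\fs+1)<N_*\qquad\text{on }\mathcal C_\fs\cap\{\ft>\fs+1\}.
\end{equation}
For $t\geq0$ define the stopping time
\[
\fs_t=\inf\big\{r\ge t:\ r\ge\ft\ \text{ or }\ N^+(r)\ge N_*\big\}.
\]
If $\fs_t<\ft$, then $N^+(\fs_t)\ge N_*$ by continuity. Therefore \eqref{calm} implies
\begin{equation}\label{kill}
\p\big(\ft\le\fs_t+1\,\big|\,\F_{\fs_t}\big)\ge\tfrac12\qquad\text{on }\{\fs_t<\infty\}.
\end{equation}
It remains to show that the noise drives $N^+$ up to the level $N_*$.

\begin{Lemma}\label{lem:exit}
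There is $q>0$ such that, for all $t\ge0$,
\[
\p(\fs_t\le t+1\,|\,\F_t)\ge q\qquad\text{on }\{\ft>t,\ N^-(t)<N_*\}.
\]
\end{Lemma}

\begin{proof}
We may assume $N^+(t)<N_*$, since otherwise $\fs_t=t$. Choose $l\in\mathbb Z^n\setminus\{0\}$ with $c_0:=|\hat\psi_1(l)|>0$. Let $\mu$ be one of the four time-independent densities
\[
1\pm\tfrac12\cos(2\pi l\cdot x),\qquad1\pm\tfrac12\sin(2\pi l\cdot x).
\]
Denote by $J^\mu$, $\ell^\mu$, $B^\mu$ the corresponding quantities, with $\vj=0$. The functional $\ell^\mu_r$ is adapted and of class $C^1$ in $r$. By \eqref{B} and It\^o's product rule we have, for $t\le r<\fs_t$,
\[
J^\mu(r)=J^\mu(t)+\int_t^rB^\mu\,\D r'+\cM^\mu(r),\qquad\cM^\mu(r)=\sum_k\int_t^{r\wedge\fs_t}\ell^\mu_{r'}\big(\psi_k(\cdot+X(r'))\big)\,\D\beta_k .
\]
By \eqref{ell}, $\cM^\mu$ is a square integrable martingale.

For $t\le r<\fs_t$ we have $N^+(r)<N_*$. So Lemma \ref{lem:action} yields $B^\mu(r)\ge-C_1$, as well as
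\[
J^\mu(r)\le D^+(r)+\tfrac18\sqrt{K(r)}\le2\sqrt{N_*},\qquad J^\mu(t)\ge-D^-(t)-\tfrac18\sqrt{K(t)}\ge-2\sqrt{N_*}.
\]
Consequently, for every $\delta\in(0,1]$,
\begin{equation}\label{Mup}
\sup_{[t,t+\delta]}\cM^\mu\le4\sqrt{N_*}+C_1\qquad\text{on }\{\fs_t>t+\delta\}.
\end{equation}

Next we bound the quadratic variation from below. Consider the $\F_t$-measurable functions
\[
\lambda^\mu(r)=\ell^\mu_t\Big(\psi_1\big(\cdot+X(t)+(r-t)\vc b(t)\big)\Big).
\]
Subtracting the values of $\lambda^\mu(r)$ for the two signs in the definition of $\mu$, we obtain, up to sign, the real and the imaginary part of the $l$-th Fourier coefficient of a translate of $\psi_1$. Hence $\sum_\mu\lambda^\mu(r)^2\ge c_0^2/2$ for all $r$. Furthermore, $\dot\ell^\mu$ and $\dot{\vc b}$ are bounded on $[t,\fs_t)$, by \eqref{ell} and \eqref{g}. Thus
\[
\big|\ell_r^\mu\big(\psi_1(\cdot+X(r))\big)-\lambda^\mu(r)\big|\le C_2\delta\qquad\text{for }t\le r<\fs_t\wedge(t+\delta).
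\]
No bound on $\vc b(t)$ itself is needed here. We fix $\delta\in(0,1]$ with $C_2\delta\le c_0/6$. Then we select $\mu$ in an $\F_t$-measurable way such that $\int_t^{t+\delta}(\lambda^\mu)^2\dr\ge c_0^2\delta/8$. The triangle inequality in $L^2(t,t+\delta)$ gives
\begin{equation}\label{Mlow}
\langle\cM^\mu\rangle(t+\delta)\ge c_0^2\delta/36\qquad\text{on }\{\fs_t>t+\delta\}.
\end{equation}

By the Dambis--Dubins--Schwarz theorem, $\cM^\mu=\tilde\beta(\langle\cM^\mu\rangle)$ on an extension of the probability space, where $\tilde\beta$ is a Brownian motion independent of $\F_t$. Let $q>0$ be the probability that $\tilde\beta$ exceeds $4\sqrt{N_*}+C_1$ before time $c_0^2\delta/36$. On this event \eqref{Mup} and \eqref{Mlow} force $\fs_t\le t+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By \eqref{calm}, on $\mathcal C_t$ we have either $\ft\le t+1$ or $N^-(t+1)<N_*$. In the second case we apply Lemma \ref{lem:exit} at time $t+1$, and then \eqref{kill}. Altogether,
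\[
\p(\ft\le t+3\,|\,\F_t)\ge q/4\qquad\text{for all }t\geq0 .
\]
By iteration, $\p(\ft>3j)\le(1-q/4)^j$ for all $j\in\mathbb N$.

(b) We choose $\Lambda$ and $N_*$ independently of $\ep\in(0,1]$. In the original coordinates, consider the energy relative to the centre of mass,
\[
\tilde E=\frac12\int\vr\,\Big|\vu-\int\vr\vu\dy\Big|^2\dx+U,\qquad 0\leq\tilde E\le E .
\]
By It\^o's formula, $\tilde E$ is the sum of a local martingale and the time integral of
\[
\frac{\ep^2}2\sum_k\int\vr\,\Big|\nabla\chi_k-\int\vr\nabla\chi_k\dy\Big|^2\dx .
\]
On $[t,\fs_t)$ the density is bounded in $L^\gamma$. Since $\chi_1$ is analytic and non-constant, the level sets of $\nabla\chi_1$ are null sets. So the measure of $\{|\nabla\chi_1-\vc y|\le\delta\}$ tends to zero as $\delta\to0$, uniformly in $\vc y\in\R^n$. By H\"older's inequality, these sets have mass at most $\frac12$ for some fixed $\delta$. Hence the drift of $\tilde E$ is at least $c\ep^2$ on $[t,\fs_t)$.

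As $\tilde E\le N_*$ there, optional stopping gives $\E[\fs_t-t\,|\,\F_t]\le C\ep^{-2}$. Markov's inequality and \eqref{kill} imply $\p(\ft\le t+2C\ep^{-2}+1\,|\,\F_t)\ge\frac14$, and we iterate as before.
\end{proof}

\section{Proof of Theorem \ref{thm:whole}}

After a linear change of time and velocity we may assume $p'(\ovr)=1$. Choose $R\ge R_0$ such that $(\vr_0-\ovr,\vu_0)$ is supported in the ball $B_R$. The backward sound cone from a point with $|x|>R+t$ meets neither this support nor that of the noise. Local uniqueness for the deterministic system, see \cite{Si84,Si85}, gives
\begin{equation}\label{cone}
(\vr,\vu)(t,x)=(\ovr,0)\qquad\text{for }|x|\ge R+t,\quad t<\ft .
\end{equation}
On the event $\{\ft=\infty\}$ we shall bound the time average of the energy from below and from above.

\subsection{Energy balance}

In this section we use the relative energy
\[
E=\int\Big[\frac12\vr|\vu|^2+H\Big]\dx,\qquad(\gamma-1)H=p(\vr)-p(\ovr)-(\vr-\ovr).
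\]
We recall the elementary bounds
\begin{equation}\label{H}
\vr\le C(1+H)^{1/\gamma},\qquad|\vr-\ovr|\le C\big(H^{1/2}+H\big).
\end{equation}
It\^o's formula gives
\[
\D E=P\dt+\sum_kZ_k\,\D\beta_k,\qquad P=\frac12\sum_k\int\frac{|\vc G_k|^2}\vr\dx,\qquad Z_k=\int\vc G_k\cdot\vu\dx .
\]
By \eqref{FG}, \eqref{H} and the Cauchy--Schwarz inequality,
\begin{equation}\label{coeff}
\begin{gathered}
P\le C(1+E),\qquad\sum_kZ_k^2\le4PE,\\
\sum_k\|\vc G_k\|_{L^1}^2\le2P\int_{B_{R_0}}\vr\dx\le C(1+E)^{1+1/\gamma}.
\end{gathered}
\end{equation}
The constants here do not depend on the datum.

If $E\leq 1$, then $(\vr-\ovr,\vr\vu)$ is of order $\sqrt E$ in $L^1(B_{R_0})$. For small $E$, the function $\vc G_1$ is therefore close in $L^1$ to $\vc G_1(\cdot,\ovr,0)\not\equiv0$, and the second line of \eqref{coeff} bounds $P$ away from zero. It follows that the drift of the bounded process $E/(1+E)$ satisfies
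\[
\frac P{(1+E)^2}-\frac{\sum_kZ_k^2}{(1+E)^3}\ge c-CE
\]
for all values of $E$, with some $c>0$. The diffusion coefficient of this process is bounded, so its martingale part is a.s. $o(t)$. Hence there is $e_*>0$, independent of the datum, such that
\begin{equation}\label{lower}
\liminf_{L\to\infty}\frac1L\int_0^LE\dt\ge e_*\qquad\text{a.s. on }\{\ft=\infty\}.
\end{equation}

\subsection{Plane wave averages}

Let $\D\xi$ be the normalised measure on the unit sphere. For an integer $L\ge R$ we set $f=(x\cdot\xi-t+L)_+$ and
\[
Y_L(t)=\iint f\,\big(\vr-\ovr+\vr\vu\cdot\xi\big)\dx\,\D\xi,\qquad\mathfrak e=\vr(\vu\cdot\xi)^2+(\gamma-1)H\geq0 .
\]
We test \eqref{P1} with $f$ and \eqref{P2} with $f\xi$. The linear terms cancel and we obtain
\begin{equation}\label{YL}
Y_L(t)=LM+\frac1n\int\vr_0\vu_0\cdot x\dx+\int_0^t\!\!\iint_{\{f>0\}}\mathfrak e\dx\,\D\xi\dr+\cM_L(t),
\end{equation}
where
\[
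\cM_L(t)=\sum_k\int_0^t\!\!\int\vc G_k\cdot\Big(\int f\xi\,\D\xi\Big)\dx\,\D\beta_k .
\]
For $t\le L$ the set $\{f>0\}$ contains $\{x\cdot\xi>0\}$. Therefore
\begin{equation}\label{drift}
\iint_{\{f>0\}}\mathfrak e\dx\,\D\xi\ge\int\Big[\frac{\vr|\vu|^2}{2n}+\frac{\gamma-1}2H\Big]\dx\ge c_1E\qquad\text{for }t\le L,
\end{equation}
with $c_1=c_1(n,\gamma)>0$. We claim that
\begin{equation}\label{sign}
Y_L(L+R)\le0\qquad\text{a.s. on }\{\ft=\infty\}.
\end{equation}

This is the step which follows \cite{Si85}. For $t\ge L+R$ the function $f$ vanishes on $B_R$, so $\cM_L$ is constant and $Y_L$ is non-decreasing. By \eqref{cone} we may restrict all integrals to $|x|\le R+t$. There we have $f\le R+L$, and for each $\xi$ the set $\{f>0\}$ is a cap of height $R+L$. So, with constants depending on $R$ and $L$,
\[
\iint f\mathfrak e\dx\,\D\xi\le C\dot Y_L,\qquad\iint_{\{|x|\le R+t\}}f\dx\,\D\xi\le Ct^{\frac{n-1}2}\le Ct .
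\]
Put $\vartheta=\frac{\gamma+1}{2\gamma}\in(\frac12,1)$. Treating the cases $\mathfrak e\le1$ and $\mathfrak e>1$ separately, we see from \eqref{H} that $\vr-\ovr+\vr\vu\cdot\xi\le C(\mathfrak e^{1/2}+\mathfrak e^\vartheta)$. H\"older's inequality and $1-\vartheta<\vartheta$ yield
\[
Y_L\le C\big((t\dot Y_L)^{1/2}+(t\dot Y_L)^\vartheta\big).
\]
If $Y_L(L+R)>0$, it follows that $t\dot Y_L\ge cY_L^{1/\vartheta}$ for $t\ge L+R$, with some $c>0$. Then $Y_L$ becomes infinite in finite time. This proves \eqref{sign}.

\subsection{Estimating the martingale}

Let $A_L=\int_0^L(1+E)\dt\ge L$. We show that, along a deterministic sequence $L\to\infty$,
\begin{equation}\label{mart}
\cM_L(L+R)=o(A_L)\qquad\text{a.s. on }\{\ft=\infty\}.
\end{equation}
Since $\gamma>1$, we can fix $\delta>0$ and $\alpha>\frac12$ with $\alpha(1+\delta)(1+1/\gamma)<1$.

By \eqref{coeff}, the process $\log(1+E)$ has bounded drift and diffusion coefficients. The exponential martingale inequality and the Borel--Cantelli lemma show that its oscillation on $[j,j+1]$ is $O(\sqrt{\log j})$ as $j\to\infty$, a.s. on $\{\ft=\infty\}$. Every point of $[0,L+R]$ lies within distance $R+1$ of all points of some unit interval in $[0,L]$. Hence, a.s. on $\{\ft=\infty\}$ and for large $L$,
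\[
\sup_{[0,L+R]}(1+E)\le L^\delta A_L\le A_L^{1+\delta}.
\]
Since $\int\xi\,\D\xi=0$, we have $|\int f\xi\,\D\xi|\le|x|$. So \eqref{coeff} gives
\begin{equation}\label{QV}
\langle\cM_L\rangle(L+R)\le C\int_0^{L+R}(1+E)^{1+1/\gamma}\dt\le CA_L^{(1+\delta)(1+1/\gamma)}.
\end{equation}
Next we apply the Dambis--Dubins--Schwarz theorem to $\cM_L(\cdot\wedge\ft_j)$ and let $j\to\infty$. By Brownian scaling,
\[
\p\Big(|\cM_L(t)|>\big(L+\langle\cM_L\rangle(t)\big)^\alpha\text{ for some }t<\ft\Big)\le\p\Big(\sup_{r\ge0}\frac{|\beta_1(r)|}{(1+r)^\alpha}>L^{\alpha-\frac12}\Big).
\]
The right-hand side tends to zero, so it is summable along a subsequence. The Borel--Cantelli lemma and \eqref{QV} now imply \eqref{mart}.

\subsection{Conclusion}

We evaluate \eqref{YL} at $t=L+R$ and insert \eqref{drift}, \eqref{sign} and \eqref{mart}. Along the subsequence, and a.s. on $\{\ft=\infty\}$, we obtain
\[
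\big(c_1-o(1)\big)\frac1L\int_0^LE\dt\le-M+o(1).
\]
If $\p(\ft=\infty)>0$, then \eqref{lower} gives $M\le-c_1e_*$. This proves Theorem \ref{thm:whole} with $M_0=c_1e_*$. \hfill$\Box$

\end{document}
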